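# A Short Proof of the Tight Rate Bound and Matching Construction for Locally Recoverable Codes with Sequential Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear code has sequential recovery with parameters $(r,t)$ if any $t$ erased symbols can be restored one after another, each from at most $r$ available symbols. Balaji, Kini and Kumar determined the largest rate of such a code for every $t$ and every $r\ge 3$. We give a short, self-contained proof of their theorem. For the upper bound, a symbol that occurs in $w$ parity checks is replaced by $w-1$ copies of itself. This preserves the dimension and the sparsity of the checks, and lowers the minimum distance by at most two, so the bound follows by induction on $t$. Binary codes meeting the bound are obtained by joining two forests at their leaves and removing short cycles by exchanging edges. Both arguments treat even and odd $t$ together, and both hold for all $r\ge1$.

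## I. Introduction

A distributed storage system should have low storage overhead, and should be able to rebuild a failed node by contacting only a few others. Locally recoverable codes (LRC) [4] are designed for these two requirements. When several nodes fail together, a node that has been rebuilt can help to rebuild the rest. This paper concerns the smallest overhead at which such recovery is possible.

### A. Background on LRC for Multiple Erasures

All codes below are linear and nonzero, and weight means Hamming weight. An $[n,k]$ code $\mathcal C$ over $\mathbb F_q$ is an $(n,k,r,t)_{\rm seq}$ code, or *seq-LRC*, if any set of at most $t$ erased symbols can be ordered so that each is a linear combination of at most $r$ symbols that are unerased or earlier in the order. Equivalently:

> $(*)$ For every nonempty set $E$ of at most $t$ coordinates, some word of $\mathcal C^\perp$ of weight at most $r+1$ has exactly one nonzero entry in $E$.

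### B. Overview of Results

We prove that for all $r,t\ge1$ the largest rate of a seq-LRC is $1/\gamma_t$, where

$$
\gamma_t=\sum_{j=0}^{t}r^{-\lceil j/2\rceil}
=\underbrace{1+\frac1r+\frac1r+\frac1{r^2}+\frac1{r^2}+\cdots}_{t+1\text{ terms}} .
$$

For $r\ge3$ this is the main theorem of Balaji, Kini and Kumar [1]. Our proof is guided by the recurrence

$$
r\gamma_t=r+1+\gamma_{t-2}\qquad(t\ge2),\tag{1}
$$

which turns out to correspond to an operation on codes. Section III illustrates this operation. Section IV uses it to prove the upper bound, and to recover the description in [1] of the parity-check (p-c) matrix of an optimal code. Section V constructs binary codes that meet the bound. No result from the references is used in any proof.

## II. Background on Seq-LRC

*a) At most four erasures.* Prakash, Lalitha and Kumar [5] introduced sequential recovery and settled the case $t=2$. Song, Cai and Yuen [6] obtained the tight bound for $t=3$ and conjectured the shape of the general answer. The case $t=4$ is treated in [7].

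*b) Any number of erasures.* The proofs for general $t$ that we know of are those of [1] and its conference versions [2], [3], and all assume $r\ge3$. There, an arbitrary p-c matrix is first arranged in staircase form, and the structure of its blocks is established by induction. This yields a system of linear inequalities for each parity of $t$, which is solved by elimination or by linear programming. The construction in [1] builds an edge-colored base graph, again separately for each parity. It then expands that graph along perfect matchings of an auxiliary graph of large girth, whose existence is taken from the literature.

*c) Ideas taken from earlier work.* From [1] we take the passage to the code defined by all low-weight checks, the observation that only its minimum distance matters, and the counting of nonzero entries by rows and by columns. The tree-like graph with a node $V_\infty$, and the recovery argument based on its girth, are also from [1]. Graphs of large girth were used for local recovery earlier in [8]. Our edge exchange adapts the classical argument of Erdős and Sachs [9]. Tree encoders acting on a shared message appear in the concatenated tree codes of [10].

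The step that we believe to be new is Lemma 2. Its role is similar to that of the residual code in the usual proof of the Griesmer bound [11].

## III. Illustrative Examples of the Derived Code

Let $H$ be a p-c matrix of $\mathcal C$, with column weights $w_1,\dots,w_n\ge1$. The *derived code* $\mathcal C'$ is the image of $\mathcal C$ under the map

$$
(c_1,\dots,c_n)\longmapsto(\underbrace{c_1,\dots,c_1}_{w_1-1},\ \dots,\ \underbrace{c_n,\dots,c_n}_{w_n-1}).\tag{2}
$$

Thus a symbol in one check is deleted, a symbol in two checks is kept, and a symbol in more checks is repeated.

### A. An Example for $t$ Even

The binary $[7,4,3]$ Hamming code has $r=3$ and $t=2$. Its p-c matrix has column weights $1,1,1,2,2,2,3$. The map (2) deletes the three parity symbols and doubles one message symbol. The derived code consists of all words $(u_1,u_2,u_3,u_4,u_4)$, so it is a $[5,4,1]$ code.

### B. An Example for $t$ Odd

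The binary $(r+1)\times(r+1)$ arrays with zero row and column sums form an $[(r+1)^2,r^2,4]$ code with $t=3$. Omit the check on the last row of the array, which is redundant. The symbols of that row now occur in one check, and all other symbols occur in two. The derived code consists of the $r\times(r+1)$ arrays with zero row sums, so it is an $[r(r+1),r^2,2]$ code.

In both examples the dimension is unchanged and the distance falls by two.

## IV. A Tight Upper Bound on the Rate of a Seq-LRC

**Theorem 1 (Rate Bound).** *Let $r,t\ge1$ and $s=\lfloor (t-1)/2\rfloor$. Every $(n,k,r,t)_{\rm seq}$ code over any finite field satisfies $k/n\le1/\gamma_t$, that is,*

$$
\frac kn\le\frac{r^{s+1}}{r^{s+1}+2\sum_{i=0}^{s}r^i}\quad\text{for $t$ even},
\qquad
\frac kn\le\frac{r^{s+1}}{r^{s+1}+2\sum_{i=1}^{s}r^i+1}\quad\text{for $t$ odd}.
$$

Call an $[n,k]$ code *$r$-sparse* if it is the solution set of a system, possibly empty, of parity checks of weight at most $r+1$. After redundant checks are discarded, such a system is an $(n-k)\times n$ matrix, which we call an *$r$-sparse p-c matrix*.

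**Lemma 2.** *Let $\mathcal C$ be an $[n,k]$ code with minimum distance $d\ge3$ and an $r$-sparse p-c matrix $H$. Then the derived code $\mathcal C'$ is $r$-sparse, has dimension $k$, has minimum distance at least $d-2$, and has length*

$$
n'\le rn-(r+1)k.\tag{3}
$$

*Proof.* Since $d>1$, every $w_j$ is at least $1$, so $\mathcal C'$ is defined.

*Length.* Counting the nonzero entries of $H$ by rows gives $n'=\sum_j w_j-n\le(r+1)(n-k)-n$, which is (3).

*Distance and dimension.* The support of a nonzero codeword $c$ contains a set $S$ that indexes a minimal linearly dependent set of columns of $H$. We have $|S|\ge d$. The submatrix formed by these columns has rank $|S|-1$, so it has at least $|S|-1$ nonzero rows. None of its rows has weight one, because every coefficient in the dependency is nonzero. Hence $\sum_{j\in S}w_j\ge2(|S|-1)$, and the image of $c$ has weight at least

$$
\sum_{j\in S}(w_j-1)\ \ge\ |S|-2\ \ge\ d-2\ >\ 0 .
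$$

In particular, (2) is injective on $\mathcal C$.

*Sparsity.* Let $H'$ consist of

- (a) the rows of $H$ that involve no deleted symbol, applied to the first copy of each symbol;
- (b) one check of weight $2$ for each further copy, equating it to the first copy.

These checks have weight at most $r+1$ and hold on $\mathcal C'$. Conversely, take any solution of them. Each row of $H$ omitted from (a) involves a deleted symbol, and that symbol occurs in no other row. The deleted symbols can therefore be filled in so that all rows of $H$ are satisfied. So the solution lies in $\mathcal C'$. ∎

*Proof of Theorem 1.* We first show, by induction on $t\ge 0$, that

$$
n\ge\gamma_t k\quad\text{for every $r$-sparse $[n,k]$ code of minimum distance greater than $t$.}\tag{4}
$$

For $t=0$ this says $n\ge k$. For $t=1$ an $r$-sparse p-c matrix has no zero column, so $n\le\sum_jw_j\le(r+1)(n-k)$, which is (4). For $t\ge2$, apply the induction hypothesis for $t-2$ to the code of Lemma 2. Together with (1), this gives

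$$
rn\ \ge\ (r+1)k+n'\ \ge\ (r+1+\gamma_{t-2})k\ =\ r\gamma_tk.\tag{5}
$$

Now let $\mathcal C$ be an $(n,k,r,t)_{\rm seq}$ code. The words of $\mathcal C^\perp$ of weight at most $r+1$, taken as checks, define an $r$-sparse code $\widetilde{\mathcal C}\supseteq\mathcal C$. By $(*)$, every nonzero vector of weight at most $t$ violates one of these checks. Hence (4) applies, and $n\ge\gamma_t\dim\widetilde{\mathcal C}\ge\gamma_tk$. ∎

The same induction yields the structure of optimal codes, obtained in [1] for $r\ge3$. It is not needed in what follows, and its proof is in the Appendix.

**Corollary 3 (Conditions for equality).** *Let $r\ge2$. An $(n,k,r,t)_{\rm seq}$ code of rate $1/\gamma_t$ is $r$-sparse. Up to row and column permutations, each of its $r$-sparse p-c matrices has the form*

$$
H=\begin{bmatrix}
D_0&A_1&&&\\
&D_1&\ddots&&\\
&&\ddots&A_s&\\
&&&D_s&C
\end{bmatrix},\tag{6}
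$$

*where blank blocks are zero and the following hold.*

- *$D_0,\dots,D_{s-1}$ are nonsingular diagonal matrices.*
- *Each $A_i$ has columns of weight $1$ and rows of weight $r$.*
- *For $t$ even, $D_s$ is nonsingular diagonal, and $C$ has columns of weight $2$ and rows of weight $r$.*
- *For $t$ odd, the last block column is absent, and $D_s$ has columns of weight $1$ and rows of weight $r+1$.*

*In particular, all rows of $H$ have weight $r+1$, and if $D_0$ has $a_0$ columns then $D_i$ has $a_0r^i$ columns.*

## V. Rate-Optimal Code Construction by Exchanging Edges

**Theorem 4 (Matching Construction).** *Let $r,t\ge1$, and let $k\ge2\sum_{i=0}^t r^i$ be a multiple of $r^{\lceil t/2\rceil}$. Then there is a binary $(n,k,r,t)_{\rm seq}$ code with $n=\gamma_tk$.*

For $t=1$, take the direct sum of $k/r$ single-parity-check codes of length $r+1$. For $t\ge2$, the proof has three steps.

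### Step 1: Joining Two Forests

Put $h_1=\lceil t/2\rceil$ and $h_2=\lfloor t/2\rfloor$. For $i=1,2$, let $F_i$ be a forest of $k/r^{h_i}$ complete $r$-ary trees, with roots at level $1$ and leaves at level $h_i$. Each forest has $k/r$ leaves, and the total number of nodes is

$$
\sum_{j=1}^{h_1}\frac{k}{r^j}+\sum_{j=1}^{h_2}\frac{k}{r^j}=(\gamma_t-1)k .
$$

A *wiring* is a set of $k$ *cross edges*, each joining a leaf of $F_1$ to a leaf of $F_2$, such that every leaf is on exactly $r$ of them. Parallel edges are allowed, and two of them count as a cycle of length two. One wiring is obtained by pairing off the leaves and joining each pair $r$ times.

Let $\mathcal G_0$ be the union of $F_1$, $F_2$ and a wiring. Form $\mathcal G_\infty$ by adding a node $V_\infty$ at level $0$ and joining it to every root. All nodes of $\mathcal G_\infty$ other than $V_\infty$ have degree $r+1$. The edges other than the cross edges form a spanning tree of $\mathcal G_\infty$. Hence $\mathcal G_\infty$ has $(\gamma_t-1)k+k=\gamma_tk$ edges, and every cycle contains a cross edge.

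### Step 2: Meeting the Girth Requirement

**Lemma 5.** *For some wiring, $\mathcal G_\infty$ has no cycle of length at most $t$.*

*Proof.* The level changes by at most one along any edge. A cycle through $V_\infty$ consists of a cross edge and two paths from its ends to level $0$, so its length is at least $1+h_1+h_2=t+1$. It remains to deal with cycles of $\mathcal G_0$.

Choose a wiring that maximizes the girth $g$ of $\mathcal G_0$ and, subject to that, has the fewest cycles of length $g$. Suppose that $g\le t$. Let $e=xy$ be a cross edge on a cycle of length $g$, with $x\in F_1$.

Degrees in $\mathcal G_0$ are at most $r+1$. So at most $1+2(r+r^2+\dots+r^t)<k$ edges have an end within distance $t-1$ of $\{x,y\}$ in $\mathcal G_0$. Therefore some cross edge $e'=x'y'$, with $x'\in F_1$, has both ends at distance at least $t$ from $\{x,y\}$. Replace $e,e'$ by the new edges $xy'$ and $x'y$. The result is again a wiring.

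Suppose that a cycle of length at most $g$ uses a new edge. Removing its new edges leaves one or two paths of $\mathcal G_0-\{e,e'\}$, each of length at most $t-1$. No such path joins $\{x,y\}$ to $\{x',y'\}$. So the cycle uses both new edges, and one of the paths joins $x$ to $y$. This path has length at most $g-2$. Together with $e$ it forms a cycle of $\mathcal G_0$ shorter than $g$, which is impossible.

The exchange thus creates no cycle of length at most $g$, and it destroys a cycle of length $g$. This contradicts the choice of wiring. ∎

### Step 3: Reading the Code from the Graph

Take the wiring of Lemma 5. Place one bit on each edge of $\mathcal G_\infty$, and require the $r+1$ bits at each node other than $V_\infty$ to sum to zero. The bits on the cross edges can be chosen freely, and they determine the remaining bits level by level. The code therefore has dimension $k$ and length $\gamma_tk$.

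A nonempty set of at most $t$ erased edges contains no cycle, so at least two nodes meet exactly one erased edge. One of these nodes is not $V_\infty$, and its check verifies $(*)$. This proves Theorem 4. ∎

**Remark 1 (Block length).** For $r\ge3$ we may take $k=3r^t$. Since $\gamma_t<2$, this gives $n<6r^t$. The estimate in [1] for its general construction amounts to $n=O(r^{t+s+2})$, and [3] reports $O(r^{5t/4+7/4})$ for certain parameters. For special parameters, such as those of Moore graphs, [1] gives codes shorter than ours.

## Appendix: Proof of Corollary 3

If the rate is $1/\gamma_t$, then $\mathcal C=\widetilde{\mathcal C}$ in the proof of Theorem 1. It therefore suffices to prove (6) for every $r$-sparse p-c matrix $H$ of a code attaining equality in (4). We use induction on $t\ge1$.

For $t=1$, equality in $n\le\sum_jw_j\le(r+1)(n-k)$ says that every column has weight $1$ and every row has weight $r+1$, as required.

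Let $t\ge2$. Both inequalities in (5) are equalities. So every row of $H$ has weight $r+1$, and $n'=\gamma_{t-2}k$. The matrix $H'$ of Lemma 2 has independent rows: those of type (a) come from independent rows of $H$, and each row of type (b) involves a coordinate that no other row involves. Thus $H'$ is an $r$-sparse p-c matrix of $\mathcal C'$.

If $t=2$, then $n'=k$ and $H'$ has no rows. If $t\ge3$, then by induction all rows of $H'$ have weight $r+1>2$. In either case there is no row of type (b), so every $w_j$ is $1$ or $2$. No two columns of weight $1$ share a row, since the minimum distance is at least $3$. After permuting rows and columns,

$$
H=\begin{bmatrix}D_0&B\\0&H'\end{bmatrix},
$$

where $D_0$ is nonsingular diagonal, the rows of $B$ have weight $r$, and every column in the second block column has weight $2$.

For $t=2$ this is (6) with $C=B$. For $t\ge3$, put $H'$ in the form (6) for $t-2$. The columns in its first block column have weight $1$, and its other columns have weight $2$. Hence $B=[\,A_1\ \ 0\,]$, where $A_1$ has columns of weight $1$ and rows of weight $r$. This is (6) for $t$. ∎
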